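\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\def\sat{\operatorname{sat}}
\def\Msat{\sat_g}
\def\msat{\sat'_g}
\def\FL#1{\left\lfloor{#1}\right\rfloor}
\def\CL#1{\left\lceil{#1}\right\rceil}
\def\AN#1{\langle{#1}\rangle}
\def\esub{\subseteq}

\title{A Power Saving for the Game Saturation Number\\ of the $4$-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\it $C_4$-saturation game} on a host graph $H$, players {\it Max} and
{\it Min} take turns adding edges of $H$ to a common graph that must never
contain a $4$-cycle.  Play stops when no edge can be added.  Max wants many
moves and Min wants few, and $\Msat(C_4;H)$ is the number of moves when both
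play optimally.  For $H=K_{n,n}$ and $H=K_n$, the extremal number gives
$\Msat(C_4;H)=O(n^{3/2})$.  We prove that there is an absolute constant
$\epsilon>0$ such that $\Msat(C_4;H)=O(n^{3/2-\epsilon})$ for both hosts,
whichever player starts.  Thus Min can hold the game below the Zarankiewicz
bound by a power of $n$.
\end{abstract}

\baselineskip16pt

\section{Introduction}

How many edges does a maximal $C_4$-free graph have?  For subgraphs of $K_n$ or
$K_{n,n}$, the largest possible value has order $n^{3/2}$.  The upper bound is
due to K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}, and projective planes supply
the constructions~\cite{ERS,Rei}.  The smallest possible value is linear in $n$.
It is natural to ask where in this range the graph ends up when it is built by
two players, one pulling toward each extreme.

\begin{definition}
Fix a graph $F$ and a host graph $H$.  The {\em $F$-saturation game} on $H$
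starts with the spanning subgraph $G$ of $H$ that has no edges.  Players
{\em Max} and {\em Min} move alternately, each move adding to $G$ an edge of $H$
that creates no copy of $F$.  The {\em length} of the game is the number of
edges in $G$ when no move remains.  Max tries to make the length large, and Min
tries to make it small.  The length under optimal play is $\Msat(F;H)$ if Max
has the first move and $\msat(F;H)$ if Min has it.
\end{definition}

Two related models give different exponents for the $4$-cycle.  When every move
is chosen uniformly at random, we obtain the {\it $C_4$-free process}.  On $K_n$
it lasts $\Theta(n^{4/3}(\log n)^{1/3})$ moves with high probability, by results
of Bohman and Keevash~\cite{BK}, Picollelli~\cite{Pic}, and Warnke~\cite{War}.
In a {\it Constructor--Blocker} game, only the edges of the maximizing player
must avoid $F$.  That player can then claim half of a fixed extremal graph, and
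Wang and Yan~\cite{WY} showed that even $\Omega(n^{3/2})$ triangles can be built
while avoiding $C_4$.  In the saturation game, the edges of Min can obstruct an
algebraic construction.  However, the edges of Max can also protect one, since
they make many moves illegal for Min.

\bigskip
Saturation games began with the case $F=K_3$, proposed by F\"uredi, Reimer, and
Seress~\cite{FRS}.  They showed $\Msat(K_3;K_n)=\Omega(n\log n)$.  Pra{\l}at and
Verstra\"ete~\cite{PV} recently raised this bound to
$\Omega(n(\log n)^2/\log\log n)$, while Bir\'o, Horn, and Wildstrom~\cite{BHW}
proved the upper bound $(\frac{26}{121}+o(1))n^2$.  Hefetz, Krivelevich, Naor,
and Stojakovi\'c~\cite{HKNS} considered games for connectivity, colorability,
and matchings.  For families of forbidden cycles, Spiro~\cite{Sp} and English et
al.~\cite{EMMMRS} found conditions that force quadratic or linear length.

Carraher, Kinnersley, Reiniger, and West~\cite{CKRW} introduced the
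$C_4$-saturation game on $K_{n,n}$.  They proved
$\Msat(C_4;K_{n,n})=\Omega(n^{13/12})$ and singled out the order of growth as the
most interesting specific question left by their work.  Their upper bound is the
extremal number, and we know of no better published bound.  We show that the
exponent $3/2$ is not the right one.  For an absolute constant $\epsilon>0$ and
$H\in\{K_{n,n},K_n\}$, we prove
\[
\Msat(C_4;H)=O(n^{3/2-\epsilon})\qquad\text{and}\qquad
\msat(C_4;H)=O(n^{3/2-\epsilon}).
\]

Here is the idea.  The future neighbors of a vertex form a set in which no two
vertices now have a common neighbor, so Min tries to destroy all large sets of
this kind.  Suppose that stars have size at most $\sigma$ and that about $dn$
edges have been played.  A typical vertex then shares a neighbor with at most
about $d\sigma$ others, which leaves room for Min to build stars of size
$n/(d\sigma)$.  If these were random, then $dn$ further moves would spare a given
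set of size $\sigma/2$ with probability $e^{-\Theta(\sigma)}$.  There are
$e^{\Theta(\sigma\log n)}$ such sets, so Min falls short by a factor of $\log n$
in the exponent.  We show that Min can gain this factor in spite of Max.  The
value of $\sigma$ is then halved each time the number of edges is multiplied by
a constant, and $\Omega(\log n)$ halvings save a power of $n$.

In Section~\ref{freesec}, we introduce weights on the sets that Min must destroy.
Viewing a new neighborhood as an independent set in an auxiliary graph is an idea
of Kleitman and Winston~\cite{KW}.  The use of weights follows Erd\H{o}s and
Selfridge~\cite{ES} and the multiplicative weights method (see~\cite{AHK}).

In Section~\ref{starsec}, we obtain the logarithmic gain for a single star.  It
is an adversarial counterpart of the gain found by Ajtai, Koml\'os, and
Szemer\'edi~\cite{AKS} for independent sets in locally sparse graphs, but our
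proof is different and uses a concave potential function.  In
Section~\ref{manysec}, we show how Min keeps a supply of centers at which the
argument applies.  In Section~\ref{mainsec}, we handle the possibility that Max
concentrates on a small set of vertices, and we prove the theorem.  The proof is
self-contained.

We do not determine the order of growth.  Our value of $\epsilon$ is very small,
and we have not tried to improve it.

\section{Free sets and their weights}\label{freesec}

From now on the host is $K_{n,n}$ or $K_n$, with $n$ sufficiently large, and
$L=\ln n$.  In $K_{n,n}$, let $X$ and $Y$ be the partite sets.  In $K_n$, let
both $X$ and $Y$ be the whole vertex set.  We call the elements of $X$
{\it points}.  Neighbors and degrees $d(v)$ refer to the current graph $G$ unless
we say otherwise.  An edge is {\it available} if it is a legal move in the
current position.  A {\it round} is a move by Min together with the reply by Max.
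The strategy that we describe for Min is finished within $n^{6/5}$ moves, so we
may assume that the game does not end while it is in progress.

Let $c$ be a constant with $0<c\le0.001$.  We choose $c$ in
Section~\ref{mainsec}; no other constant in the proof depends on it.  Let
$\ell=\CL{n^{1/2+c}}$.  A vertex of $Y$ is {\it large} if its degree exceeds
$\ell$.  A point is {\it dead} if it has a large neighbor, and otherwise it is
{\it live}.  Let $\Gamma$ be the graph on $X$ in which two points are adjacent
when both are among the first $\ell$ neighbors (in order of play) of some vertex
of $Y$.  The graph $\Gamma$ only gains edges as the game proceeds.

\begin{lemma}\label{basic}
The following statements hold throughout the game.

{\rm(a)} Fewer than $2n/\ell$ vertices are large.

{\rm(b)} A move adds at most $2\ell$ edges to $\Gamma$ and kills at most
$2\ell+2$ points.

{\rm(c)} Distinct points $x$ and $x'$ have at most $d(x)d(x')+\ell$ common
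neighbors in $\Gamma$.

{\rm(d)} Let $y\in Y$ and $v\in X-\{y\}$.  If $v$ is adjacent in $\Gamma$ to a
neighbor of $y$, then $yv$ is not available.  If $v$ is live and $yv$ is not
available, then $v$ is a neighbor of $y$ or is adjacent in $\Gamma$ to one.
\end{lemma}
\begin{proof}
Any $k$ large vertices have together at least $k\ell-\binom k2$ neighbors, which
exceeds $n$ when $k=\CL{2n/\ell}$.  This proves (a).  For (b), note that a move
gives a new neighbor to at most two vertices of $Y$.

A common neighbor of $x$ and $x'$ in $\Gamma$ is among the first $\ell$ neighbors
of some $z$ adjacent to $x$ and of some $z'$ adjacent to $x'$.  Each choice with
$z\ne z'$ yields at most one point.  At most one choice has $z=z'$, and it yields
at most $\ell$ points.  This proves (c).

Finally, $yv$ is unavailable precisely when $y$ and $v$ are joined by an edge or
by a path of length $3$.  Statement (d) follows, since a live point is adjacent
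in $\Gamma$ to every other point with which it has a common neighbor.
\end{proof}

\begin{definition}
A set $I\esub X$ is {\it free} if $|I|\le\ell$, all points of $I$ are live, and
no two points of $I$ have a common neighbor.
\end{definition}

A set that stops being free never becomes free again.  If at most $\ell$ points
are live at some moment and all are later joined to one vertex of $Y$, then they
form a free set at that moment, since $G$ never contains a $4$-cycle.

Min maintains a {\it weight} $\omega(I)$ for each free set $I$.  Initially
$\omega(I)=n^{-2|I|}$, so the total weight is at most $(1+n^{-2})^n\le e$.  When
a set stops being free, its weight is {\it lost}.  For a nonnegative function $f$
on $X$, write $f(I)=\sum_{v\in I}f(v)$.  Let
\[
b=n^{0.1},\qquad \varphi(t)=(\max\{t-b,0\})^2,\qquad
q(f)=\sum_{I\text{ free}}\omega(I)\,\varphi(f(I)).
\]
The function $q$ is convex and differentiable, and it is nondecreasing in each
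coordinate.

Min changes the weights in two ways, neither of which is a move in the game.
First, Min may {\it mark} a pair of points, which halves the weight of every free
set containing that pair.  A pair may be marked repeatedly.  Let $M(I)$ be the
number of marks made so far on pairs in $I$, and let
\[
\AN I=|I|+M(I)/L.
\]
Second, given $f\colon X\to[0,1]$ and $\tau$ with $0<\tau\le\ell^{-2}$, Min may
multiply the weight of each free set $I$ by $1+\tau\varphi(f(I))$.  We then say
that Min {\it awards} $(f,\tau)$ and that $I$ receives {\it credit}
$\tau\varphi(f(I))$.  An award raises the total weight by $\tau q(f)$.  Min will
make an award only after the total weight has dropped by at least that much.

\begin{lemma}\label{credit}
If the total weight is at most $e$, then the total credit received by any free
set $I$ is at most $6L\AN I$.
\end{lemma}
\begin{proof}
The empty set receives no credit, so suppose that $I$ is nonempty and has
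received total credit $t$.  Since $1+s\ge e^{s/2}$ for $0\le s\le1$, we have
$e\ge\omega(I)\ge n^{-2|I|}2^{-M(I)}e^{t/2}$.  Hence
$t\le2(1+2L|I|+M(I))\le6L\AN I$.
\end{proof}

\section{Building one star}\label{starsec}

In this section Min plays repeatedly at a single vertex $y$, in order to destroy
as much weight per move as possible.  The factor $L$ in the conclusion of the
next lemma is the logarithmic gain described in the introduction.

Max may try to end the star quickly by joining $y$ to points whose neighborhoods
in $\Gamma$ cover the remaining candidates with little overlap.  Max may also
remove just those candidates that would destroy the most weight.  The potential
function in the proof has one term to detect each of these threats.

\begin{lemma}\label{star}
Let $n^{0.98}\le m\le n$, $n^{0.58}\le\kappa\le3m$, $Q>0$, and
$\theta=10^6m\kappa/Q$.  Suppose that Min is to move.  Let $y\in Y$, and let $T$
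be a set of at least $m/20$ live points such that $yv$ is available for all
$v\in T$.  Assume the following.

{\rm(i)} If $yx$ is available, then $d(x)\le n^{0.23}$, and $x$ has at most
$\kappa-1$ neighbors in $\Gamma$ that lie in $T$.

{\rm(ii)} $q(g)\ge Q$ for every nonnegative function $g$ supported on $T$ with
$g(T)=m$.

{\rm(iii)} The free sets containing any given pair of points have total weight at
most $1/\theta$.

\noindent
Then Min can play so that, for some $t$ with $1\le t\le\sqrt n$, the weight lost
in the next $t$ rounds is at least $tL/(10^4\theta)$.
\end{lemma}
\begin{proof}
For each point $x$ such that $yx$ is available at the start, let $D(x)$ be the
set of points in $T$ that at the start are equal to $x$ or adjacent to $x$ in
$\Gamma$.  By (i) and Lemma~\ref{basic}(c),
\[
|D(x)|\le\kappa\qquad\text{and}\qquad |D(x)\cap D(x')|\le2\ell
\quad\text{for }x\ne x'.
\]
Let $\lambda=Ln^{0.01}/\kappa$ and $u=Ln^{0.02}/\kappa$.  Note that
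$\ell u\le n^{-0.05}$.

{\it The potential.}
A {\it state} consists of a set $A\esub T$, a set $U$ of points $x$ for which
$D(x)$ is defined, and numbers $r_v\in[0,L/100]$ for $v\in A$.  For nonnegative
vectors $w$ supported on $A$, let
\[
F(w)=\sum_{v\in A}w_v\Big(1+r_v+\ln\frac{\lambda}{w_v}\Big)
-\sum_{x\in U}n^{-3}e^{w(D(x))},
\]
where a term with $w_v=0$ in the first sum is $0$.  The {\it potential} $\Phi$ of
the state is the maximum of $F$.  Let $w$ attain the maximum, and put
\[
p_x=n^{-3}e^{w(D(x))},\qquad \pi_v=\sum_{x\in U:\,v\in D(x)}p_x,\qquad W=w(A).
\]
The vector $w$ is positive on $A$, and setting the partial derivatives to $0$
yields
\begin{equation}\label{opt}
w_v=\lambda e^{r_v-\pi_v}\le ue^{-\pi_v}.
\end{equation}
If $x\in U$ and $w(D(x))\ge1$, then $w_v\ge1/n$ for some $v\in D(x)$, so
$p_x\le\pi_v\le L$.  Also $w_v\pi_v\le L/n$ when $\pi_v>L$.  Hence for all
$x\in U$ and $S\esub A$,
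\begin{equation}\label{load}
w(D(x))\le4L\qquad\text{and}\qquad\sum_{v\in S}w_v\pi_v\le Lw(S)+L.
\end{equation}
Since $\Phi\le\sum_vw_v(1+\pi_v)$, it follows from \eqref{opt} and \eqref{load}
that
\begin{equation}\label{upper}
\Phi\le nu\le Ln^{0.44}\qquad\text{and}\qquad\Phi\le(L+1)W+L.
\end{equation}

Let $\psi(s)=e^s-1-s$, so that $\psi(s)\le s^2$ for $|s|\le1$ and
$\psi(s)\le|s|$ for $s\le0$.  Suppose that $w'=w+\Delta$ is nonnegative and
supported on $A$.  Using \eqref{opt} and
$\sum_v\Delta_v\pi_v=\sum_xp_x\Delta(D(x))$, we obtain
\begin{equation}\label{change}
F(w')=\Phi-\sum_{v\in A}\Big(w'_v\ln\frac{w'_v}{w_v}-\Delta_v\Big)
-\sum_{x\in U}p_x\,\psi(\Delta(D(x))).
\end{equation}
In particular, deleting one point $v$ from $A$ lowers the potential by at most
$w_v+\pi_vw_v^2$, which is at most $2u$.  Deleting points from $U$ does not lower
the potential.

{\it Min strategy.}
Min will repeatedly choose a point $v\in T$ and play $yv$.  Before each round we
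use the following state.  Let $U$ be the set of points $x$ such that $yx$ is
available, and let $A$ be the set of live points in $T\cap U$.  For $v\in A$, let
$h_v$ be the total weight of the free sets that contain both $v$ and a point
already chosen by Min, and let $r_v=\min\{\theta h_v,L/100\}$.  For distinct
points $v$ and $v'$, let $\nu(v,v')$ be the total weight of the free sets
containing both.

At the start, $A=T$ and $r=0$.  Evaluating $F$ at the vector with constant value
$L/\kappa$ on $T$ shows that the initial potential $\Phi_0$ is at least
$|T|(L/\kappa)(1+L/100)-1/n$, and hence at least $mL^2/(2000\kappa)$.  By
\eqref{upper} and $\kappa\le3m$,
\begin{equation}\label{mass}
W\ge\frac{mL}{5000\kappa}\qquad\text{whenever }\Phi\ge\Phi_0.
\end{equation}

Let $x^*$ be a point of $U$ maximizing $p_x$.  Put $p=p_{x^*}$ and
$s=w(D(x^*))$, so $w(D(x))\le s\le4L$ for all $x\in U$.  Min chooses $v$ by the
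first of the following rules that applies.

Rule 1.  If $p\ge6$, then choose any $v\in A\cap D(x^*)$ other than $x^*$.  Such
a point exists, since here $s\ge3L>u$.

Rule 2.  If some $v\in A$ satisfies $\theta h_v\ge L/200$, then choose it.

Rule 3.  Choose $v\in A$ to maximize $\sum_{v'\in A-\{v\}}w_{v'}\nu(v,v')$.

Min stops as soon as the conclusion of the lemma holds.  We prove by induction
that if $t\le\sqrt n$ and Min has not stopped after $t$ rounds, then
$\Phi\ge\Phi_0+tL$.  For $t=\FL{\sqrt n}$ this contradicts \eqref{upper}, which
completes the proof.

{\it The effect of one round.}
Consider a round that begins with $\Phi\ge\Phi_0$, in which Min plays $yv$.  Let
$K$ be the weight lost during the round.  If Max replies by playing an edge
$yx_0$, then let $D=D(v)\cup D(x_0)$; otherwise let $D=D(v)$ and ignore $x_0$
below.  By Lemma~\ref{basic}(d), no point of $D$ remains in $A$.  Call any other
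point that leaves $A$ {\it extra}.

Let $\Phi'$ be the potential of the state in which $U$ and $r$ have their new
values and $A$ is replaced by $A-D$, so that the extra points have not yet been
deleted.  We claim that
\begin{equation}\label{round}
\Phi'\ge\Phi+4L-13000\,\theta K.
\end{equation}
To prove this, define $w'$ to be $0$ on $D$ and equal to $w$ elsewhere, except
that under Rule~1 we let $w'=4w$ on $D(x^*)-D$.  We first apply \eqref{change}
with the old values of $r$.

Let $S=A\cap(D\cup D(x^*))$ under Rule 1, and let $S=A\cap D$ otherwise.
Consider the points $x\in U$ other than $v$, $x_0$, and (under Rule 1) $x^*$.
They satisfy $|\Delta(D(x))|\le3w(D(x)\cap S)\le18\ell u$.  By \eqref{load},
their terms in the last sum of \eqref{change} total at most
\[
54\,\ell u\sum_{x\in U}p_x\,w(D(x)\cap S)
=54\,\ell u\sum_{v'\in S}w_{v'}\pi_{v'}=O(\ell uL^2)=o(1).
\]
The terms for $v$ and $x_0$ in that sum are at most $ps$ each, and the points of
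$D$ contribute at most $2s$ to the first sum.  Under Rules 2 and 3 we have $p<6$,
so the value drops by at most $14s+o(1)$, which is at most $57L$.

Under Rule 1, the points of $D(x^*)-D$ contribute at most $(4\ln4-3)s\le2.6s$ to
the first sum.  On the other hand, the move $yv$ makes $yx^*$ unavailable.  Thus
$x_0\ne x^*$, and $x^*$ leaves $U$.  Put $\xi=\Delta(D(x^*))$, so
$\xi\ge3s-16\ell u$.  Removing the term for $x^*$ from $F(w')$ turns its
contribution $-p\psi(\xi)$ into $-p\psi(\xi)+pe^\xi=p(1+\xi)$, which is at least
$3ps$.  Hence the value rises by at least $(p-4.6)s-o(1)$, which is at least
$4L$.

Next we change $r$ to its new value $r'$, which adds
$\sum_{v'}w'_{v'}(r'_{v'}-r_{v'})$.  Let $K_{v'}$ be the weight lost in this
round by sets containing $v'$.  A set counted in both $h_{v'}$ and $\nu(v,v')$
contains two points chosen by Min and is lost.  Therefore the new value of
$h_{v'}$ is at least $h_{v'}+\nu(v,v')-2K_{v'}$.  Since
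$\sum_{v'}w'_{v'}K_{v'}\le4\ell uK\le K/2$, changing $r$ costs at most
$\theta K$.  This proves \eqref{round} under Rule 1.  It also proves
\eqref{round} under Rule 2, because there $K\ge h_v\ge L/(200\theta)$.

Under Rule 3 we have $\theta h_{v'}<L/200$ for all $v'\in A$, and
$\theta\nu(v,v')\le1$ by (iii).  Hence the cap $L/100$ has no effect, and
changing $r$ adds at least
\[
\theta\sum_{v'\in A-\{v\}}w_{v'}\nu(v,v')-w(D)-\theta K.
\]
Since $w(D)\le8L$, it suffices to show that the first term is at least $69L$.
Let $g=(m/W)w$.  By \eqref{mass}, $mu/W\le5000n^{0.02}\le b$.  Averaging over the
choices of $v$ with probabilities $w_v/W$ yields
\[
\sum_{v'\in A-\{v\}}w_{v'}\nu(v,v')
\ge\frac1W\sum_{I\text{ free}}\omega(I)\,(\max\{w(I)-u,0\})^2
\ge\frac W{m^2}\,q(g),
\]
where the free sets are those at the beginning of this round.  Before the first
round, $q(g)\ge Q$ by (ii).  Since Min has not stopped, the weight lost since
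then is at most $\sqrt nL/(10^4\theta)$.  Every free set satisfied
$g(I)\le5000\,\ell n^{0.02}$, so $q(g)$ has dropped by at most
\[
O\Big(\frac{\sqrt n\,L\,\ell^2n^{0.04}}{m\kappa}\Big)\,Q=O(Ln^{1.542-1.56})\,Q=o(Q).
\]
Hence $q(g)\ge Q/2$.  By \eqref{mass}, $\theta WQ/(2m^2)\ge100L$, which completes
the proof of \eqref{round}.

{\it The extra points.}
By Lemma~\ref{basic}(d), an extra point has died or is an endpoint of an edge
added to $\Gamma$ since the start.  By Lemma~\ref{basic}(b), there are at most
$13\ell t$ extra points in the first $t$ rounds.  Deleting them one at a time
lowers the potential by at most $26\ell ut\le t$ in total.  If Min has not stopped
after $t$ rounds, then summing \eqref{round} yields
$\Phi\ge\Phi_0+4Lt-1.3Lt-t\ge\Phi_0+tL$, as desired.
\end{proof}

\section{Building many stars}\label{manysec}

Lemma~\ref{star} needs a center $y$ to which Max cannot join any point of high
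degree in $\Gamma$.  Min arranges this by taking the centers among the leaves of
a star.  Each point has only one chance to be joined to such a leaf, and Min can
use up the chances of the dangerous points in advance.

The strategy for Min begins with the following {\it opening}.  Min designates
$\CL{n^{0.23}}$ points as {\it hubs}.  For each hub $a$, Min joins $a$ to
$\CL{n^{0.75}}$ vertices of $Y$, each of which is not a hub and is isolated when
chosen.  Let $R_a$ be the set of these vertices.  The opening takes
$O(n^{0.98})$ moves, so isolated vertices do not run out.  Every point other than
$a$ has at most one neighbor in $R_a$.  Once a point has a neighbor in $R_a$, no
edge joining it to $R_a$ is available.

For a nonnegative function $k$ on $X$ and $t>0$, let $k^*(t)$ be the least
nonnegative number such that at most $t$ points $x$ satisfy $k(x)>k^*(t)$.  The
function $k^*$ is nonincreasing, and $\int_0^\infty k^*(t)\,dt=\sum_xk(x)$.  In
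particular, $d^*$ is defined from the degrees of the points.

\begin{lemma}\label{pass}
There is an absolute constant $C_1$ with the following property.  Let
$n^{0.98}\le m\le n$ and $\rho>0$, and let $Z$ be a set of at most $m$ points.
After the opening, and as long as at most $n^{6/5}$ edges have been played, Min
can follow a finite procedure, called a {\em pass}, for which the statements
below hold.

{\rm(a)} The pass consists of {\em operations}, each lasting at most $\sqrt n$
rounds.  No operation increases the total weight.

{\rm(b)} At the end there is a set $Z'\esub Z$ with $|Z-Z'|\le m/2$ such that
each free set $I$ has received credit at least $\rho\,\varphi(|I\cap Z'|/2)$
during the pass.

{\rm(c)} After any operation, let $k$ be the outdegree function of any
orientation of $\Gamma$, and let $N=\rho m\,(n^{0.58}+k^*(m/2^{21}))$.  So far in
the pass Min has made at most $C_1N+1$ marks and at most
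$C_1N/L+10^{-4}m\,d^*(m/20)+3m$ moves.
\end{lemma}
\begin{proof}
Let $\gamma=2^{-20}$.  Call a hub {\it spent} if more than $m/10$ of its
neighbors in $\Gamma$ lie in $Z$.  We first bound the number of spent hubs.  Let
$d_0=d^*(m/20)$, and let $S$ be the set of points in $Z$ with degree at most
$d_0$.  Each spent hub is adjacent in $\Gamma$ to more than $m/20$ points of $S$.
A vertex of $Y$ whose first $\ell$ neighbors include $i$ hubs and $j$ points of
$S$ accounts for at most $ij\le j+\ell\binom i2$ such adjacencies.  Two hubs have
at most one common neighbor, so the total number of these adjacencies is at most
$md_0+\ell n^{0.46}=md_0+o(m)$.  Thus at most $20d_0$ hubs are spent.  Since
$d_0\le40n^{6/5}/m=O(n^{0.22})$, some hub is not spent.

{\it Sessions.}
The pass is divided into {\it sessions}.  At the start of a session, Min selects
a hub $a$ that is not spent.  Min also selects the least $\kappa_0\ge n^{0.58}$
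for which there is a set $B$ of at most $\gamma m$ points such that every point
outside $B$ is adjacent in $\Gamma$ to at most $\kappa_0$ points of $Z-B$.  Fix
such a set $B$, and let $\kappa=3\kappa_0$; note that $\kappa\le3m$.  The session
ends after the first operation that leaves $a$ spent or brings the number of
moves by Min in the session to at least $n$.

During the session, call a point {\it heavy} if it lies in $B$, or has degree
greater than $n^{0.23}$, or has gained more than $n^{0.58}$ neighbors in $\Gamma$
since the session began.  The number of heavy points is at most
\[
\gamma m+2n^{0.97}+O(n\ell/n^{0.58})\le2\gamma m.
\]
If some edge joining a heavy point to $R_a$ is available, then the next operation
is a single round in which Min plays such an edge.  Call this a {\it blocking
move}.  Each session has at most $2\gamma m$ blocking moves.

{\it Awards.}
When no blocking move is available, the next operation is as follows.  Since each
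point other than $a$ has at most one neighbor in $R_a$, Min can select $y\in R_a$
so that the neighbors of $y$ other than $a$ have total degree in $\Gamma$ at most
$2|E(\Gamma)|/|R_a|$.  This quantity is $O(\ell n^{0.45})$, which is $o(m)$.  Let
$V$ be the set of live points $v\in Z$ such that $yv$ is available.  By
Lemma~\ref{basic}(d), a live point of $Z-V$ equals $y$ or $a$, or it is adjacent
in $\Gamma$ to a neighbor of $y$.  Since $a$ is not spent, there are at most
$m/5$ such points.

Consider the functions $f\colon X\to[0,1]$ that equal $1$ on the dead points of
$Z$, equal $0$ on all other points outside $V$, and satisfy
$\sum_{v\in V}(1-f(v))=\min\{m/20,|V|\}$.  All of them satisfy
\begin{equation}\label{awake}
f(Z)\ge|Z|-m/4.
\end{equation}
Min selects one that minimizes $q(f)$.  Let $Q=q(f)$ and
$\tau_0=1/(2\cdot10^6m\kappa)$.  If $Q=0$, then Min just awards $(f,\tau_0)$.

Otherwise, let $\theta=10^6m\kappa/Q$.  If the free sets containing some pair
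have total weight greater than $1/\theta$, then Min marks that pair and awards
$(f,\tau_0)$.  The mark removes weight more than $1/(2\theta)=\tau_0Q$, which
pays for the award.

In the remaining case, we apply Lemma~\ref{star} to $T=\{v\in V\colon f(v)<1\}$.
Since $Q>0$, we have $|V|>m/20$, so $|T|\ge m/20$.  No heavy point has an
available edge to $y$.  Hence $T\esub Z-B$, and (i) holds because
$\kappa_0+n^{0.58}\le\kappa-1$.  Condition (iii) holds by assumption.

For (ii), let $\mu_v$ be the partial derivative of $q$ at $f$ in coordinate $v$.
These derivatives are nonnegative, and they vanish at dead points.  Let
$\mu=\min_{v\in T}\mu_v$.  If $v\in V$ and $f(v)>0$, then $\mu_v\le\mu$, since
otherwise shifting some of the value of $f$ from $v$ to a point of $T$ would
reduce $q$.  Thus $\sum_v\mu_vf(v)\le\mu m\le\sum_v\mu_vg(v)$ for every $g$ as in
(ii).  Convexity now yields $q(g)\ge q(f)=Q$.

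Min plays as in Lemma~\ref{star}, for $t$ rounds, and then awards $(f,\tau)$ with
$\tau=tL/(10^{10}m\kappa)$.  The weight lost is at least $tL/(10^4\theta)=\tau Q$,
which again pays for the award.  All the awards are permitted, since
$\sqrt nL/(m\kappa)\le\ell^{-2}$.  This proves (a).

The pass ends when the values $\tau$ in its awards sum to at least $\rho$.  This
happens after finitely many operations, since each value is at least $\tau_0$ and
$\kappa\le3m$.  Let $\bar f$ be the average of the awarded functions, weighted by
the values $\tau$, and let $Z'=\{v\in Z\colon\bar f(v)\ge1/2\}$.  By
\eqref{awake}, $|Z-Z'|\le m/2$.  Since $\varphi$ is convex and nondecreasing, a
set $I$ that is still free has received credit at least
$\rho\,\varphi(\bar f(I))\ge\rho\,\varphi(|I\cap Z'|/2)$.  This proves (b).

{\it The cost.}
Given an orientation of $\Gamma$, let $k_0=k^*(\gamma m/2)$.  Let $B_0$ be the set
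of points with outdegree greater than $k_0$, and let $B_1$ be the set of points
that receive more than $2k_0/\gamma$ edges from $Z-B_0$.  Each of these sets has
size at most $\gamma m/2$.  A point outside $B_0\cup B_1$ is adjacent in $\Gamma$
to at most $3k_0/\gamma$ points of $Z-B_0$.  Since $\Gamma$ only grows, every
session so far has had $\kappa\le\bar\kappa$, where
$\bar\kappa=9(n^{0.58}+k_0)/\gamma$.

Before the last award made so far, the values $\tau$ summed to less than $\rho$.
Hence the number of marks is at most $2\cdot10^6\rho m\bar\kappa+1$, and the
number $t_1$ of moves made by Min under Lemma~\ref{star} is at most
$10^{10}\rho m\bar\kappa/L+\sqrt n$.  If Min has made $t_2$ moves in all, then
there have been at most $20d_0+t_2/n+1$ sessions.  Counting the blocking moves
yields
\[
t_2\le t_1+2\gamma m(20d_0+t_2/n+1)\le t_1+40\gamma md_0+t_2/2+m.
\]
Thus $t_2\le2t_1+80\gamma md_0+2m$, and (c) follows.
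\end{proof}

\section{The $C_4$-saturation game on $K_{n,n}$ and $K_n$}\label{mainsec}

A pass treats all but half of a set of points.  Min therefore follows it with a
pass on the remaining half, and so on, asking less of each pass than of the one
before.  We need a measure of $\Gamma$ that bounds the total cost of these
passes.  For a nonnegative function $k$ on $X$, let
\[
\|k\|=n\sum_{i\ge0}4^{-i}k^*(n/2^i).
\]
This quantity is monotone in $k$, and $\|tk\|=t\|k\|$ for $t\ge0$.  Let
$J=\FL{0.02\log_2n}$.  A {\it grading} is a function $j\colon X\to\{0,\dots,J\}$
such that for each $i$, at most $2n/2^i$ points $x$ satisfy $j(x)\ge i$.

\begin{lemma}\label{norm}
If $k$ and $k'$ are nonnegative functions on $X$ and $j$ is a grading, then
\[
\|k+k'\|\le4\|k\|+4\|k'\|\qquad\text{and}\qquad
\|k\|\le8\sum_{x\in X}2^{-j(x)}k(x).
\]
\end{lemma}
\begin{proof}
The first bound holds because $(k+k')^*(t)\le k^*(t/2)+k'^*(t/2)$.  If
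$k^*(n/2^i)>0$, then more than $n/2^i$ points satisfy $k(x)\ge k^*(n/2^i)$, and at
most $n/2^{i+1}$ of them have $j(x)\ge i+2$.  Hence
\[
n4^{-i}k^*(n/2^i)\le2^{1-i}\sum_{x:\,j(x)\le i+1}k(x).
\]
Summing over $i$ yields the second bound.
\end{proof}

For a grading $j$ and a set $I$ of points, let
\[
\Psi_j(I)=\sum_{i=0}^J2^{-i}\,\big|\{x\in I\colon j(x)\le i\}\big|^2.
\]
A position is {\it $\sigma$-controlled} if there is a grading $j$ such that
$\Psi_j(I)\le\sigma\AN I$ for every free set $I$.  Apart from the effect of
marks, this says that a free set has at most about $2^i\sigma$ points of grade
$i$.  The initial position is $2\ell$-controlled, by the grading that is
identically $0$.

We can now give the whole strategy.  A {\it sweep} with parameter $\rho$ consists
of $J$ passes.  Let $Z_0=X$.  For $0\le i<J$, Min applies Lemma~\ref{pass} to
$Z_i$, with $n/2^i$ in place of $m$ and $\rho/2^i$ in place of $\rho$.  This
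yields a set $Z_i'$, and we let $Z_{i+1}=Z_i-Z_i'$.  Note that
$|Z_i|\le n/2^i$ and $n/2^i\ge n^{0.98}$ for $i\le J$.

Let $\delta$ be a small positive constant and $P$ an integer with $P\ge50$, both
chosen below.  Put
\[
c=\frac1{20P},\qquad s_0=\FL{2c\log_2n},\qquad\sigma_s=\frac{2\ell}{2^s}.
\]
For $s\le s_0$ we have $\sigma_s\ge2n^{1/2-c}\ge2n/\ell$.  For $0\le s<s_0$,
{\it stage $s$} consists of $P$ sweeps with parameter $\delta L/\sigma_s$.  We
count the opening, and the first move of Max if Max starts, as the beginning of
stage $0$.  The first sweep has {\it budget} $n^{1.1}$, and each later sweep has
twice the budget of the previous one.  Since $2^{Ps_0}\le n^{0.1}$, every budget
is at most $n^{6/5}/2$.

\begin{lemma}\label{stage}
There are absolute constants $\delta$ and $P$ such that the following hold.  At
the end of a sweep with budget $E$, at most $2E$ edges have been played and at
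most $2LE$ marks have been made.  At the end of stage $s$, the position is
$\sigma_{s+1}$-controlled.
\end{lemma}
\begin{proof}
We use induction along the game.  Consider a sweep in stage $s$ with budget $E$.
It begins with at most $E$ edges and at most $LE$ marks.  For each $s'\le s$, the
position at the start of stage $s'$ was $\sigma_{s'}$-controlled, by some grading
$j_{s'}$.

{\it Orienting $\Gamma$.}
Consider a moment in the sweep at which at most $2E$ edges have been played.  We
show that $\Gamma$ has an orientation whose outdegree function $k$ satisfies
\begin{equation}\label{orient}
\|k\|\le C_2\sigma_sE,
\end{equation}
where $C_2$ does not depend on $\delta$ or $P$.

Each edge of $\Gamma$ arises from a unique vertex $z\in Y$.  Call one of the
first $\ell$ neighbors of $z$ {\it late} (for $z$) if it was dead just after being
joined to $z$.  The late neighbors have distinct large neighbors other than $z$,
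so there are fewer than $2n/\ell$ of them.  If an edge arising from $z$ has a late
endpoint, then orient it toward such an endpoint.  There are at most
$(2n/\ell)\cdot4E\le4\sigma_sE$ such edges in all.  By Lemma~\ref{norm}, their
outdegree function $k'$ satisfies $\|k'\|\le32\sigma_sE$.

For $0\le r\le s$, let $I_{z,r}$ be the set of those among the first $\ell$
neighbors of $z$ that are not late and were joined to $z$ during stage $s-r$.
This set was free at the start of that stage.  List its points in nondecreasing
order of $j_{s-r}$, and let $o_z(x)$ be the position of $x$ in the list.  Let
$k_r(x)=\sum_zo_z(x)$, summed over all $z$ with $x\in I_{z,r}$.  Since $o_z(x)$ is
at most the number of points in $I_{z,r}$ whose grade is at most that of $x$,
\[
\sum_{x\in X}2^{-j_{s-r}(x)}k_r(x)\le\sum_{z\in Y}\Psi_{j_{s-r}}(I_{z,r})
\le2^r\sigma_s\sum_{z\in Y}\AN{I_{z,r}},
\]
where marks are counted at the start of stage $s-r$.  Each edge contributes at
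most $2$ to $\sum_z|I_{z,r}|$, and each marked pair lies in at most one of these
sets.  Hence the last sum is at most $5E$ when $r=0$ and at most $3E/2^{P(r-1)}$
when $r\ge1$.  By Lemma~\ref{norm},
\[
\|k_r\|\le40\cdot2^r\sigma_sE\,\min\{1,2^{-P(r-1)}\}.
\]

Give $x\in I_{z,r}$ the {\it key} $2^ro_z(x)$ at $z$.  Orient each remaining edge
arising from $z$ toward an endpoint with the smaller key, breaking ties
arbitrarily.  At most $2t$ points have key at most $t$ at $z$, so
$k\le k'+\sum_r2^{r+1}k_r$.  Repeated use of Lemma~\ref{norm} yields
\[
\|k\|\le4\|k'\|+\sum_{r=0}^s4^{r+2}\,2^{r+1}\|k_r\|.
\]
Since $P\ge5$, the terms decrease geometrically for $r\ge1$, and \eqref{orient}
follows.

{\it The length of the sweep.}
Suppose that an operation of the sweep has just ended and that at most $2E$ edges
have been played.  We sum the bounds of Lemma~\ref{pass}(c) over the passes so
far.  We may use the current degrees and the orientation above in all of them,
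since $G$ and $\Gamma$ only grow.  With $\rho=\delta L/\sigma_s$, the values of
$N$ sum to at most
\[
\rho n\sum_{i\ge0}4^{-i}\big(n^{0.58}+k^*(n/2^{i+21})\big)
\le\rho\,\big(2n^{1.58}+4^{21}\|k\|\big)\le C_3\delta LE.
\]
Here we used \eqref{orient} and $n^{1.58}\le\sigma_sE$, and $C_3$ is an absolute
constant.  Also,
\[
\sum_{i\ge0}\frac n{2^i}\,d^*\Big(\frac n{20\cdot2^i}\Big)
\le40\int_0^\infty d^*(t)\,dt\le160E.
\]
Choose $\delta=1/(10C_1C_3)$.  So far in the sweep, Min has made at most
$E/10+J\le LE$ times $1$ marks beyond $LE/10$; more precisely, at most
$LE/10+J\le LE$ marks.  Min has made at most $E/10+0.016E+6n\le E/4$ moves.
Thus in fact at most $3E/2$ edges have been played.  An operation adds at most
$2\sqrt n$ edges, so the number of edges never exceeds $2E$.  This proves the
first statement.

{\it The end of the stage.}
For the $p$th sweep of stage $s$, let $j_p'(x)=i$ if $x\in Z_i'$, and let
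$j_p'(x)=J$ if $x\in Z_J$.  At most $n/2^i$ points satisfy $j_p'(x)\ge i$.  Let
$j(x)$ be the least $i$ such that $j_p'(x)\le i$ for at least $P/2$ values of $p$.
If $j(x)\ge i$, then $j_p'(x)\ge i$ for more than $P/2$ values of $p$, so $j$ is a
grading.

Let $I$ be free at the end of the stage, and let $n_{p,i}$ be the number of points
$x\in I$ with $j_p'(x)=i$.  By Lemmas~\ref{credit} and~\ref{pass},
\[
\sum_{p=1}^P\sum_{i<J}\frac{\delta L}{2^i\sigma_s}\,\varphi(n_{p,i}/2)\le6L\AN I.
\]
Since $t^2\le4\varphi(t/2)+4bt$ for $t\ge0$, we obtain
\begin{equation}\label{squares}
\sum_{p=1}^P\sum_{i<J}2^{-i}n_{p,i}^2\le\Big(\frac{24\sigma_s}\delta+4bP\Big)\AN I.
\end{equation}
Let $N_i$ be the number of points $x\in I$ with $j(x)\le i$.  By the definition of
$j$, we have $N_i\le\frac2P\sum_p\sum_{i'\le i}n_{p,i'}$.  Since
$\sum_{t\ge0}2^{-t/2}<4$, two applications of the Cauchy--Schwarz Inequality yield
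\[
N_i^2\le\frac{16}P\sum_{p=1}^P\sum_{i'\le i}2^{(i-i')/2}n_{p,i'}^2,
\qquad\text{so}\qquad
\sum_{i<J}2^{-i}N_i^2\le\frac{64}P\sum_{p=1}^P\sum_{i<J}2^{-i}n_{p,i}^2.
\]
The remaining term of $\Psi_j(I)$ is $2^{-J}|I|^2$, which is at most
$2n^{-0.02}\ell|I|$.  With \eqref{squares}, this gives
\[
\Psi_j(I)\le\Big(\frac{1536\,\sigma_s}{\delta P}+256b+2n^{-0.02}\ell\Big)\AN I.
\]
The last two terms in the parentheses are $o(\sigma_s)$.  Choosing $P\ge50$ with
$P\ge6144/\delta$ makes the position $\sigma_s/2$-controlled.
\end{proof}

Once the position is $\sigma_{s_0}$-controlled, it no longer matters how Min
plays.

\begin{theorem}\label{main}
There is an absolute constant $\epsilon>0$ such that if $H$ is $K_{n,n}$ or $K_n$,
then $\Msat(C_4;H)=O(n^{3/2-\epsilon})$ and $\msat(C_4;H)=O(n^{3/2-\epsilon})$.
\end{theorem}
\begin{proof}
Min plays the opening and the $s_0$ stages, and then makes arbitrary legal moves.
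By Lemma~\ref{stage}, the stages end with at most $n^{6/5}$ edges and at most
$Ln^{6/5}$ marks.  The position is then $\sigma$-controlled by some grading $j$,
where $\sigma=\sigma_{s_0}=O(n^{1/2-c})$.  Let $i=\FL{\frac c2\log_2n}$, so
$i\le J$.  We count the pairs $(x,y)\in X\times Y$ that are adjacent in the final
graph.  At most $2n^{6/5}$ of them come from edges played during the stages.

The neighbors of any one vertex have degree-sum at most $2n$, since the graph has
no $4$-cycle.  By Lemma~\ref{basic}(a), the points that are dead at the end of the
game therefore lie in at most $4n^2/\ell=O(n^{3/2-c})$ pairs.

Let $Z$ be the set of points $x$ with $j(x)>i$, so $|Z|\le n/2^i\le2n^{1-c/2}$.
Any two points of $Z$ have at most one common neighbor.  By the Cauchy--Schwarz
Inequality, the points of $Z$ lie in at most $|Z|\sqrt n+n=O(n^{3/2-c/2})$ pairs.

For $y\in Y$, let $I_y$ be the set of points outside $Z$ that are joined to $y$
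after the last stage and are live at the end of the game.  The number of pairs
not yet counted is at most $t$, where $t=\sum_y|I_y|$.  If $I_y$ is nonempty, then
$y$ is not large, so $I_y$ was free at the end of the last stage.  Hence
$2^{-i}|I_y|^2\le\Psi_j(I_y)\le\sigma\AN{I_y}$.  Each marked pair lies in at most
one of these sets, so
\[
\frac{t^2}n\le\sum_{y\in Y}|I_y|^2\le2^i\sigma\,(t+n^{6/5}).
\]
Thus $t\le\max\{n^{6/5},2^{i+1}\sigma n\}=O(n^{3/2-c/2})$.  The theorem follows,
with $\epsilon=c/2$.
\end{proof}

Together with the bound in~\cite{CKRW}, Theorem~\ref{main} shows that the length
of the game on $K_{n,n}$ is separated by a power of $n$ from both the smallest and
the largest size of a maximal $C_4$-free subgraph.  The factor $\log n$ gained in
Lemma~\ref{star} has the same order as the factor lost in Lemma~\ref{credit}, so
the exponent given by our method depends on the constants in both.  A new idea
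seems necessary to answer the natural next question: Can Min end the game within
$n^{4/3+o(1)}$ moves, matching the exponent of the $C_4$-free process?

\end{document}
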